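\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{esint}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\numberwithin{equation}{section}

\title[Harnack inequality for the kinetic Brownian motion]{Harnack inequality and Martin boundary for the kinetic Brownian motion on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-negative solutions of the hypoelliptic equation
$$\LL u=Xu+\Delta_V u=0$$
on the unit tangent bundle of a complete Riemannian manifold $M$. Here $X$ generates the geodesic flow and $\Delta_V$ is the Laplacian of the fibres. If $M$ has bounded curvature and $\Ric\ge0$, we prove the elliptic Harnack inequality
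$$\sup_{Q_R}u\le C\inf_{Q_R}u$$
over all the balls of radius $R\ge1$, with $C$ independent of $R$. Bounded solutions are constant under the sole assumption $\Ric\ge 0$. If $M$ is simply connected with pinched negative curvature, the Martin boundary of $\LL$ is the sphere at infinity. If $\Ric$ is bounded below, the diffusion generated by $\LL$ is recurrent exactly when Brownian motion is. Two examples show that the curvature bounds cannot be dropped from the first and the last statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, and let $\pi:SM\to M$ be its unit tangent bundle, with points $z=(x,v)$. We deal with the operator
\begin{equation}\label{op}
\LL u:=Xu+\Delta_Vu,
\end{equation}
where $X$ is the geodesic vector field and $\Delta_V$ is the Laplacian of the sphere $S_xM$. It generates the \emph{kinetic Brownian motion} $Z_t=(x_t,v_t)$, a unit speed motion whose direction is Brownian. The operator is hypoelliptic, but it is not symmetric and contains no second derivative in $x$.

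The problem we address is whether the classical theorems relating the geometry of $M$ to its positive harmonic functions hold for $\LL$. We have in mind the Liouville theorem of Yau \cite{Y}, the invariant Harnack inequality of Grigor'yan and Saloff-Coste \cite{G1,SC}, and the description of the Martin boundary by Anderson, Schoen and Ancona \cite{AS,An}. We write $V(x,r)$ for the volume of the ball $B(x,r)$ and we set $Q(x,r):=\pi^{-1}B(x,r)$. Each of our results uses some of the following hypotheses.
\begin{itemize}
\item[(H1)] $\Ric\ge-(n-1)\kappa$ for some $\kappa\ge0$.
\item[(H2)] The sectional curvatures lie in $[-\kappa,\kappa]$.
\item[(H3)] There is a constant $C_M$ such that, for every ball $B=B(x,r)$ and every $g\in H^1(B)$ with mean value $g_B$,
$$V(x,2r)\le C_MV(x,r),\qquad \int_B|g-g_B|^2\le C_Mr^2\int_B|\nabla g|^2.$$
\item[(H4)] $M$ is Gromov hyperbolic, and both its injectivity radius and the bottom $\lambda_0$ of its $L^2$ spectrum are positive.
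\end{itemize}
Clearly (H2) implies (H1). Condition (H3) holds if $\Ric\ge0$, with $C_M=C_M(n)$, and also on nilpotent coverings of compact manifolds. Conditions (H2) and (H4) hold if $M$ is simply connected and its curvature lies between two negative constants.

Our first result is a Harnack inequality of elliptic type.

\begin{theorem}\label{harnack}
Assume (H2) and (H3). There exists $C=C(n,\kappa,C_M)$ such that
$$\sup_{Q(x,R)}u\le C\inf_{Q(x,R)}u$$
for all $x\in M$, all $R\ge1$ and all non-negative solutions of $\LL u=0$ in $Q(x,2R)$. In particular, every non-negative solution in $SM$ is constant.
\end{theorem}

In contrast with the case of the Laplacian, on manifolds with $\Ric\ge0$ the constant cannot be taken to depend on $n$ alone (Theorem \ref{ex1}). Nevertheless, two Liouville theorems hold with no upper bound on the curvature. The second one is the analogue of the theorem of Colding and Minicozzi \cite{CM}.

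\begin{theorem}\label{liouville}
Assume (H1) and (H3); for instance, assume only that $\Ric\ge0$.
\begin{itemize}
\item[$(i)$] A solution in $SM$ which is bounded below and has polynomial growth is constant.
\item[$(ii)$] For every $\alpha\ge0$, the solutions in $SM$ with polynomial growth of order at most $\alpha$ form a finite dimensional space.
\end{itemize}
\end{theorem}

We next compare $Z_t$ with the Brownian motion of $M$.

\begin{theorem}\label{recurrence}
If the Brownian motion of $M$ is recurrent, then $Z_t$ almost surely visits every non-empty open subset of $SM$ at arbitrarily large times. If the Brownian motion is transient and (H1) holds, then $x_t\to\infty$ almost surely. Both statements hold for every starting point.
\end{theorem}

The second statement is false without (H1) (Theorem \ref{ex2}). In the transient case we denote by $G$ the Green function of $\LL$. Under (H4) we denote by $\partial M$ the Gromov boundary, which is the sphere at infinity in the negatively curved case.

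\begin{theorem}\label{martin}
Assume (H2) and (H4), and fix $o\in SM$.
\begin{itemize}
\item[$(i)$] For every $\xi\in\partial M$ the limit $K_\xi(z)=\lim_{\pi w\to\xi}G(z,w)/G(o,w)$ exists and is a minimal positive solution. The map $\xi\mapsto K_\xi$ is a homeomorphism of $\partial M$ onto the Martin boundary of $\LL$.
\item[$(ii)$] Every non-negative solution in $SM$ equals $\int_{\partial M}K_\xi\,d\nu(\xi)$ for a unique finite measure $\nu\ge0$.
\item[$(iii)$] Almost surely $x_t$ converges to a point $x_\infty\in\partial M$. The bounded solutions are exactly the functions $z\mapsto\EE_z\varphi(x_\infty)$ with $\varphi$ bounded and Borel. If $\varphi$ is continuous, this solution attains the boundary values $\varphi$.
\end{itemize}
\end{theorem}

The operator $X+\frac{\sigma^2}{2}\Delta_V$ is a multiple of \eqref{op} for a rescaled metric. Hence these theorems hold for every noise intensity $\sigma>0$, with $R\ge2/\sigma^2$ in Theorem \ref{harnack} and with a constant that stays bounded as $\sigma\to\infty$.

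Li \cite{Li} and Angst, Bailleul and Tardif \cite{ABT} proved that the suitably accelerated process converges to Brownian motion as $\sigma\to\infty$. For fixed $\sigma$, the closest earlier work is \cite{ABT}, where transience and the Poisson boundary are determined on \emph{rotationally invariant} manifolds. The criterion found there for the convergence of the angular component differs from the Brownian one, so the two potential theories do not always agree. The large time behaviour of the semigroup in the flat plane is studied in \cite{ABBF}, and spectral results on compact manifolds can be found in \cite{Dr,KWW}. As far as we know, the questions answered by Theorems \ref{harnack}--\ref{martin} were open on non-compact manifolds without symmetries.

Our starting point is an idea of Kogoj and Polidoro \cite{KP}. They show, with no use of a global fundamental solution, that the value of a non-negative solution at a point controls the solution inside the \emph{propagation set} of that point. A parabolic operator therefore satisfies an elliptic Harnack inequality when its propagation sets fill the domain. One of their examples is the stationary Mumford operator, which is \eqref{op} for $M=\R^2$. We observe that the same happens over every ball of every manifold, and that the constant is uniform under (H2). For the uniformity we use the local estimate of \cite{GIMV}, which was combined with propagation sets in \cite{AEP} for the Kolmogorov equation.

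To pass from unit balls to large ones we need Proposition \ref{comparison}: the vertical energy of a subsolution controls the full Dirichlet integral of a nearby function on $M$. Test functions linear in $v$ are a standard tool in hypocoercivity \cite{DMS,AAMN}, and they are used together with the Bochner formula in \cite{CLW,EL}. Local Poincar\'e inequalities for kinetic subsolutions appear in \cite{GM}. Here we make the test function non-negative and localize it with the wave equation. This gives access to the methods of De Giorgi, Moser and Ancona.

Section 2 collects the known facts that we use. Section 3 contains the local Harnack inequality, and Section 4 the estimates for subsolutions. Theorems \ref{harnack} and \ref{liouville} are proved in Section 5, and Theorems \ref{recurrence} and \ref{martin} in Section 6. The two examples are given in Section 7.

\section{Some recalls from Geometry and Probability}

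\subsection{The unit tangent bundle}
Let $\mu$ be the Liouville measure, normalized so that the fibres have mass one, and let $\bar f(x)$ be the mean of $f$ on $S_xM$. We regard functions on $M$ as functions on $SM$, and $\|\cdot\|_E$ is the $L^2$ norm on a set $E$. We write $d(z,w)=d(\pi z,\pi w)$, $Q(z,r)=Q(\pi z,r)$ and $-z=(x,-v)$. The adjoint $\LL^*=-X+\Delta_V$ is conjugate to $\LL$ by $z\mapsto-z$, so all our estimates hold for $\LL^*$ as well.

For a function $\phi$ and a vector field $\theta$ on $M$ we have
\begin{equation}\label{identities}
X\phi=\langle\nabla\phi,v\rangle,\quad X\langle\theta,v\rangle=\langle\nabla_v\theta,v\rangle,\quad \Delta_V\langle\theta,v\rangle=-(n-1)\langle\theta,v\rangle.
\end{equation}
The fibre means of these three functions are $0$, $\frac1n\Div\theta$ and $0$. On each fibre,
\begin{equation}\label{fibre}
\int_{S_xM}|f-\bar f|^2\le\int_{S_xM}|\nabla_Vf|^2 .
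\end{equation}
Solutions are smooth by H\"ormander's theorem. A \emph{subsolution} is a locally Lipschitz function $f$ with $\LL f\ge0$ in the sense of distributions. A convex function of a solution is a subsolution.

\subsection{The semigroup}\label{semigroup}
Since $x_t$ has unit speed, the process does not explode. The operator $\partial_t-\LL$ satisfies H\"ormander's condition, so the semigroup $P_t$ has a smooth kernel $p_t$ with respect to $\mu$ for $t>0$. The measure $\mu$ is invariant, $p_t(z,w)=p_t(-w,-z)$, and $p_t(z,w)=0$ if $d(z,w)>t$. In particular $P_t$ maps $L^1_{\rm loc}$ into $C^\infty$. Together with It\^o's formula, this gives the following criterion for an open set $U\subseteq M$.

{\it A locally integrable function $u$ is a solution in $\pi^{-1}U$ if and only if $P_tu(z)=u(z)$ whenever $\overline{B}(\pi z,t)\subset U$.}

\subsection{Geometric tools}\label{tools}
We list five standard facts.

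(a) Assume (H2). There are $\rho_0,\Lambda_0>0$, depending on $n$ and $\kappa$, such that each $x\in M$ is the image of $0$ under a smooth local diffeomorphism from the Euclidean ball $B_{\rho_0}\subset\R^n$ to $M$, for which the pulled back metric satisfies
\begin{equation}\label{chart}
\tfrac14 I\le(g_{ij})\le4I,\qquad|\partial_kg_{ij}|\le\Lambda_0 .
\end{equation}
One takes the harmonic coordinates of \cite{JK} for the metric lifted to $T_xM$ by $\exp_x$. For $\rho\le\rho_0$, the image of $B_\rho$ lies between $B(x,\rho/2)$ and $B(x,2\rho)$.

(b) The operator $\mathsf D=d+d^*$ on differential forms is essentially self-adjoint. The operator $\cos(t\mathsf D)$ preserves the degree, commutes with $d$ and $d^*$, and maps a smooth compactly supported form to a smooth form supported within distance $|t|$ of the original support \cite{Ch,CGT}. We identify vector fields with $1$-forms. Under (H1), the Bochner formula gives, for smooth compactly supported $\theta$,
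\begin{equation}\label{bochner}
\|\nabla\theta\|^2\le\|\mathsf D\theta\|^2+(n-1)\kappa\|\theta\|^2 .
\end{equation}

(c) Assume (H3). There are $m>0$, $q>2$ and $C$, depending on $C_M$, such that $V(x,R)\le C(R/r)^mV(y,r)$ for $y\in B(x,R)$ and $r\le R$, and such that on every ball $B$ of radius $r$
\begin{equation}\label{sobolev}
\Big(\fint_B|g|^q\Big)^{2/q}\le C\fint_B\big(r^2|\nabla g|^2+g^2\big).
\end{equation}
See \cite{SC,HK}.

(d) If Brownian motion is recurrent, every compact set admits compactly supported Lipschitz functions $\eta$, equal to $1$ on it, with $\|\nabla\eta\|$ arbitrarily small. If Brownian motion is transient, for every $\chi\in C_c^\infty(M)$ there is $C_\chi$ such that $|\int\chi g|\le C_\chi\|\nabla g\|$ for all compactly supported $g\in H^1(M)$. See \cite{G2}.

(e) In a $\delta$-hyperbolic space, a path of length $l\ge1$ passes within distance $1+\delta\log_2l$ of every point of a minimizing geodesic with the same endpoints \cite[III.H.1.6]{BH}.

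\subsection{The Kolmogorov equation}
We need the following consequence of the Harnack inequality of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}.

\begin{theoremA}
Given $n$ and $\Lambda\ge1$, there are $t_0,c_0\in(0,1)$ with $t_0+c_0<1$, and $C>0$, with the following property. Let $u\ge0$ be a smooth solution of
$$\partial_tu+p\cdot\nabla_yu=\Div_p(A\nabla_pu)+b\cdot\nabla_pu$$
in $\{|t|,|y|,|p|<1\}\subset\R\times\R^{n-1}\times\R^{n-1}$, where $A=A^T$ and $b$ are measurable, $\Lambda^{-1}I\le A\le\Lambda I$ and $|b|\le\Lambda$. Then $u(t,y,p)\le Cu(0,0,0)$ whenever $|t+t_0|,|y|,|p|<c_0$.
\end{theoremA}

\section{Propagation sets and the local Harnack inequality}

The velocity of a lifted unit speed curve $(c,c')$ is $X$ plus a vertical vector. Such lifts play the role of the propagation paths of \cite{KP}. Since $n\ge2$, any two unit vectors over a ball are joined by the lift of a smooth curve contained in the ball. We now turn this remark into a uniform estimate.

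\begin{proposition}\label{local}
Assume (H2). For every $r>0$ there is $C=C(n,\kappa,r)$ such that $\sup_{Q(x,r)}u\le C\inf_{Q(x,r)}u$ for all $x\in M$ and all non-negative solutions in $Q(x,2r)$. The constant is bounded for $r$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\rho=\min(\rho_0,r/2)$ and $\Omega=B_\rho\times S^{n-1}$. For a smooth metric $g$ on $B_\rho$ satisfying \eqref{chart}, we identify its unit tangent bundle with $\Omega$ by $v=\omega/|\omega|_g$. Let $\mathscr F$ be the family of all the non-negative functions on $\Omega$ which solve $\LL u=0$ for some such metric. We write $z\succ w$ if there are neighbourhoods $U$ of $z$ and $W$ of $w$, and a constant $C$, such that
$$\sup_Wu\le C\inf_Uu\qquad\text{for all }u\in\mathscr F.$$
This relation is transitive. We claim that $z\succ w$ for all $z,w\in\Omega$.

Extend $u$ to a $0$-homogeneous function of $\omega$. With $\Gamma$ denoting the Christoffel symbols, the equation reads
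$$\omega\cdot\nabla_xu-\Gamma(\omega,\omega)\cdot\nabla_\omega u+|\omega|_g\Delta_Vu=0 .$$
Here $\Delta_V$ is the Laplacian of a metric on $S^{n-1}$ which depends smoothly on the matrix $(g_{ij}(x))$ alone. Fix $(x_0,\omega_0)\in\Omega$ and rotate the axes so that $\omega_0=e_n$. Put $(y,t)=x_0-x$ and $p=(\omega_1,\dots,\omega_{n-1})/\omega_n$, and divide the equation by $\omega_n$. For $|p|<1$ we obtain an equation as in Theorem A, with $\Lambda=\Lambda(n,\kappa)$. This class of equations is preserved by the substitution $u(\lambda^2t,\lambda^3y,\lambda p)$, $0<\lambda\le1$. Taking $h=t_0\lambda^2$, we find $c_1,C>0$ such that
\begin{equation}\label{step}
u(x,\omega)\le Cu(x_0,\omega_0)\quad\text{if}\quad|x-x_0-h\omega_0|<c_1h^{3/2},\quad|\omega-\omega_0|<c_1h^{1/2}.
\end{equation}
This holds for all $u\in\mathscr F$ and all small $h>0$, uniformly for $(x_0,\omega_0)$ in a compact subset of $\Omega$.

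Let $c:[0,T]\to B_\rho$ be a smooth curve with Euclidean unit speed. We have $c(s+h)-c(s)-hc'(s)=O(h^2)$ and $c'(s+h)-c'(s)=O(h)$. The conditions in \eqref{step} are open, so $(c,c')(s)\succ(c,c')(s+h)$ for small $h$, uniformly in $s$. By transitivity $(c,c')(0)\succ(c,c')(T)$. Any two points of $\Omega$ are joined in this way, and the claim follows.

Let $E=\overline B_{\rho/2}\times S^{n-1}$. Covering $E\times E$ by finitely many products $U\times W$, we get $\sup_Eu\le C\inf_Eu$ for all $u\in\mathscr F$. By \S\ref{tools}(a), a non-negative solution in $Q(x,2r)$ then satisfies this inequality on $Q(x',\rho/4)$ for each $x'\in B(x,r)$. We conclude by chaining along the geodesics issuing from $x$.
\end{proof}

\section{The subsolutions of $\LL u=0$}

The first two lemmas hold on every manifold. In both, $U\subseteq M$ is open.

\begin{lemma}\label{cacc}
Let $\eta$ be Lipschitz with compact support in $U$. If $f$ is a solution, or a non-negative subsolution, in $\pi^{-1}U$, then $\|\eta\nabla_Vf\|\le2\|f\nabla\eta\|$. If $u$ is a positive solution, then $\|\eta\nabla_V\log u\|\le2\|\nabla\eta\|$.
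\end{lemma}

\begin{proof}
We test with $\eta^2f$. Since $X\eta$ has zero fibre mean, \eqref{fibre} gives
$$\|\eta\nabla_Vf\|^2\le-\int\eta\, (X\eta)\,f^2=-\int\eta\, (X\eta)\,(f-\bar f)(f+\bar f)\le2\|\eta\nabla_Vf\|\,\|f\nabla\eta\|.$$
The function $w=\log u$ satisfies $\LL w=-|\nabla_Vw|^2$. Testing with $\eta^2$, we get
\[\|\eta\nabla_Vw\|^2=2\int\eta\, (X\eta)\,(w-\bar w)\le2\|\eta\nabla_Vw\|\,\|\nabla\eta\|.\qedhere\]
\end{proof}

\begin{lemma}\label{divergence}
Let $f$ be locally Lipschitz and $\LL f\ge-F$ in $\pi^{-1}U$, with $F\ge0$ locally bounded. For every smooth vector field $\theta$ with compact support in $U$,
$$\Big|\int_M\bar f\Div\theta\Big|\le C(n)\int_{SM}\big(|f-\bar f|+F\big)\big(|\theta|+|\nabla\theta|\big)\,d\mu .$$
\end{lemma}

\begin{proof}
The function $\Psi=|\theta|+\langle\theta,v\rangle$ is Lipschitz, smooth in $v$, and $0\le\Psi\le2|\theta|$. By \eqref{identities}, $\LL^*\Psi$ has fibre mean $-\frac1n\Div\theta$, and $|\LL^*\Psi|\le2|\nabla\theta|+(n-1)|\theta|$ almost everywhere. Hence
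$$-2\int F|\theta|\le\int f\,\LL^*\Psi=-\frac1n\int\bar f\Div\theta+\int(f-\bar f)\,\LL^*\Psi .$$
This bounds $\int\bar f\Div\theta$ from above. Replacing $\theta$ by $-\theta$ gives the bound from below.
\end{proof}

\begin{proposition}\label{comparison}
Assume (H1). Let $f$ and $F$ be as in Lemma \ref{divergence}, with $\overline B(x,r+1)\subset U$. There is a compactly supported $g\in H^1(M)$ such that
$$\|\nabla g\|_{B(x,r)}+\|f-g\|_{Q(x,r)}\le C(n,\kappa)\big(\|\nabla_Vf\|_{Q(x,r+1)}+\|F\|_{Q(x,r+1)}\big).$$
If $U=M$ and $f$ has compact support, the same holds with all the norms taken over the whole space.
\end{proposition}

\begin{proof}
Consider the self-adjoint operators
$$S_0=\int_0^1\cos(t\mathsf D)\,dt=\frac{\sin \mathsf D}{\mathsf D},\qquad S_1=\int_0^1\frac{(1-t)^2}2\cos(t\mathsf D)\,dt=\frac{\mathsf D-\sin \mathsf D}{\mathsf D^3}.$$
They enlarge supports by at most $1$, and $1-S_0=\mathsf D^2S_1$. By the spectral theorem $S_0$, $\mathsf DS_0$, $\mathsf DS_1$ and $\mathsf D^2S_1$ are bounded on $L^2$ by an absolute constant. Thus $g:=S_0(\bar f\,1_{B(x,r+1)})$ belongs to $H^1(M)$ and has compact support.

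Let $\alpha$ be a $1$-form and $\phi$ a function, both smooth, compactly supported in $B(x,r)$ and of unit $L^2$ norm. Then
$$\int\langle dg,\alpha\rangle=\int\bar f\,d^*(S_0\alpha),\qquad\int(\bar f-g)\phi=\int\bar f\,d^*(dS_1\phi).$$
Both $\theta=S_0\alpha$ and $\theta=dS_1\phi$ are smooth and compactly supported in $B(x,r+1)$, and satisfy $\|\theta\|+\|\mathsf D\theta\|\le C$. By \eqref{bochner}, $\|\nabla\theta\|\le C(n,\kappa)$. Lemma \ref{divergence} and \eqref{fibre} now give the stated bound for $\nabla g$ and $\bar f-g$, and \eqref{fibre} gives it for $f-\bar f$. For the last assertion we take $r$ large.
\end{proof}

\section{Harnack inequality at large scales and Liouville theorems}

In this section we assume (H1) and (H3), and constants depend only on $n,\kappa,C_M$. When the centre is understood we write $Q_r$ for $Q(x,r)$.

Let $r\ge1$ and let $f$ be a subsolution in a neighbourhood of $\overline Q_{2r}$, with mean value $f_{Q_r}$ on $Q_r$. Proposition \ref{comparison} and the Poincar\'e inequality for $g$ yield
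\begin{equation}\label{poincare}
\int_{Q_r}|f-f_{Q_r}|^2\le Cr^2\int_{Q_{2r}}|\nabla_Vf|^2 .
\end{equation}
Let $u$ be a positive solution in $Q(x,3r)$, and let $\ell(x,r)$ be the mean of $\log u$ on $Q(x,r)$. Applying \eqref{poincare} to $-\log u$ and using Lemma \ref{cacc}, we get
\begin{equation}\label{bmo}
\fint_{Q(x,r)}|\log u-\ell(x,r)|^2\le C\qquad(r\ge1).
\end{equation}

The next lemma is De Giorgi's iteration, stopped at the unit scale.

\begin{lemma}\label{degiorgi}
Let $f\in L^2(Q_{2R})$ be a non-negative convex function of a solution in $Q_{2R}=Q(x,2R)$. Put $V=V(x,R)$ and $\gamma=1-2/q$. If $R\le r$ and $r+2\le r'\le2R$, then
\begin{equation}\label{gain}
\int_{Q_r}f^2\le\frac{CR^2}{(r'-r)^2}\Big[R^{-2}+\Big(\frac{\mu(Q_r\cap\{f>0\})}{V}\Big)^\gamma\Big]\int_{Q_{r'}}f^2 .
\end{equation}
Moreover there are $C_0$ and $R_0$ such that, if $R\ge R_0$, $k>0$ and $k^2\ge C_0\fint_{Q_{2R}}f^2$, then
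\begin{equation}\label{tail}
\int_{Q_R}(f-k)_+^2\le Ck^2\,\frac{V(x,1)}R .
\end{equation}
\end{lemma}

\begin{proof}
Let $I=(r'-r)^{-2}\int_{Q_{r'}}f^2$ and $E=Q_r\cap\{f>0\}$. By Lemma \ref{cacc} and Proposition \ref{comparison} there is $g$ with $\|\nabla g\|^2_{Q_r}+\|f-g\|^2_{Q_r}\le CI$. In particular $\|g\|_{Q_r}^2\le CR^2I$. H\"older's inequality and \eqref{sobolev} give $\int_Eg^2\le C(\mu(E)/V)^\gamma R^2I$. Since $\int_{Q_r}f^2\le2\|f-g\|_{Q_r}^2+2\int_Eg^2$, we obtain \eqref{gain}.

Now set
$$k_j=k(1-2^{-j}),\qquad r_j=R(1+2^{-j}),\qquad a_j=\frac1{k^{2}V}\int_{Q_{r_j}}(f-k_j)_+^2 .$$
The set $Q_{r_{j+1}}\cap\{f>k_{j+1}\}$ has measure at most $4^{j+1}a_jV$. Applying \eqref{gain} to $(f-k_{j+1})_+$, we find $C_1\ge1$ such that
$$a_{j+1}\le C_1\big(4^jR^{-2}+16^ja_j^\gamma\big)a_j\qquad\text{if }2^{j+2}\le R.$$
Fix $\beta=\max(16^{1/\gamma},2^{m+1})$. Since $a_0\le C_M/C_0$, we can choose $C_0$ so that $2\beta C_1a_0^\gamma\le1$. Let $R_0^2=2\beta C_1$, and let $J\ge0$ be the largest integer with $2\beta C_14^J\le R^2$. By induction, $a_j\le\beta^{-j}a_0$ for $j\le J$. Thus $a_J\le2^{-J(m+1)}\le CR^{-m-1}$. As $V\le CR^mV(x,1)$, this proves \eqref{tail}.
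\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Adding a small constant, we may assume $u>0$. Let $f$ be either $u$ or $1/u$. We first note that, if $r\ge2$ and $u$ is a solution in $Q(z,r)$, then
\begin{equation}\label{mean}
f(z)^2\le C\fint_{Q(z,r)}f^2 .
\end{equation}
Indeed $f\ge cf(z)$ on $Q(z,1)$, by Proposition \ref{local}. For $r\le2R_0$ this gives \eqref{mean} by volume doubling. For $r>2R_0$ we apply \eqref{tail} with $R=r/2$ and the least admissible $k$, and we get $(cf(z)-k)_+^2\le Ck^2$.

Now let $R\ge2$ and let $u$ be a solution in $Q(x,9R)$, normalized by $\ell(x,3R)=0$. By \eqref{bmo} and volume doubling, the means of $\log u$ over two nested balls of comparable radii, both at least $1$, differ by a bounded amount. Summing over dyadic radii, we find a constant $N\ge1$ such that
\begin{equation}\label{chain}
|\ell(y,r)|\le N\log(2R/r)\qquad\text{for }y\in B(x,2R),\ 1\le r\le R.
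\end{equation}
Put $\varrho(z)=2R-d(x,\pi z)$, and let $z$ be a maximum point of $\varrho^Nf$ in $\overline Q(x,2R)$. Set $r=\max(\varrho(z)/2,2)\le R$. Then $f\le Cf(z)$ on $Q(z,r)$. This follows from maximality if $r=\varrho(z)/2$, and from Proposition \ref{local} if $r=2$. In view of \eqref{mean}, we have $f\ge cf(z)$ on a subset of $Q(z,r)$ of relative measure at least $c$. By \eqref{bmo} and \eqref{chain},
$$\log f(z)\le|\ell(\pi z,r)|+C\le N\log(2R/r)+C .$$
Hence $\varrho(z)^Nf(z)\le CR^N$. Since $\varrho\ge R$ on $Q(x,R)$, we conclude that $f\le C$ there.

This holds for both $u$ and $1/u$, so the Harnack inequality is proved with $9R$ in place of $2R$. For $R\ge18$, the stated form follows by chaining a bounded number of balls of radius $R/9$ along geodesics. For $1\le R\le18$ it is Proposition \ref{local}. Finally, if $u\ge0$ is a solution in $SM$, we apply the inequality to $u-\inf u$ and let $R\to\infty$.
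\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Fix the centre $x\in M$.

$(i)$ We may assume $\inf u=0$. For $\eps>0$, let $\ell_R$ be the mean of $\log(u+\eps)$ on $Q_{2R}$. By \eqref{bmo}, we can apply \eqref{tail} to $(\ell_R-\log(u+\eps))_+$ with a constant $k$ independent of $R$ and $\eps$. We obtain
$$\int_{Q_R}\big(\ell_R-k-\log(u+\eps)\big)_+^2\longrightarrow0\qquad\text{as }R\to\infty.$$
Since $u$ is continuous and $\inf u=0$, it follows that $\limsup_R\ell_R\le k+\log\eps$. Fix $t>0$. For small $\eps$, \eqref{bmo} and Chebyshev's inequality give
$$\limsup_{R\to\infty}\frac{\mu(Q_{2R}\cap\{u>t\})}{\mu(Q_{2R})}\le\frac C{(\log(t/\eps)-k)^2}.$$
Letting $\eps\to0$, we see that the left-hand side vanishes. Put $I(R)=\int_{Q_R}(u-t)_+^2$. Then \eqref{gain} gives $I(R)\le o(1)\,I(2R)$ as $R\to\infty$. Since $I$ is non-decreasing and has polynomial growth, $I\equiv0$. Thus $u\le t$ for every $t>0$.

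$(ii)$ We follow the scheme of \cite{CM,Kl}. Let $0<\eps<1/2$ and $R\ge1/\eps$. Cover $B(x,R)$ by at most $C_2\eps^{-m}$ balls $B(x_i,\eps R)$, centred in it, whose doubles have bounded overlap. If a solution $u$ has zero mean on every $Q(x_i,\eps R)$, then \eqref{poincare} and Lemma \ref{cacc} give
\begin{equation}\label{kleiner}
\int_{Q_R}u^2\le C\eps^2R^2\int_{Q_{2R}}|\nabla_Vu|^2\le C_3\eps^2\int_{Q_{4R}}u^2 .
\end{equation}
Consider a $k$-dimensional space of solutions of growth order at most $\alpha$. On it, the quadratic form $J_R(u)=\int_{Q_R}u^2$ is positive definite for large $R$, and $\det J_R=O(R^{k(2\alpha+m)})$. Hence $\det J_{4R}\le4^{k(2\alpha+m+1)}\det J_R$ for some arbitrarily large $R$. All the eigenvalues of $J_{4R}$ relative to $J_R$ are at least $1$. If $k\ge2C_2\eps^{-m}$, then by \eqref{kleiner} at least half of them are at least $(C_3\eps^2)^{-1}$. This is impossible if $\eps$ is chosen so that $C_3\eps^2<16^{-(2\alpha+m+1)}$. For this $\eps$ we therefore have $k<2C_2\eps^{-m}$.
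\end{proof}

\section{Green function and Martin boundary}

Assume (H1). Let $0\le\chi\in C_c^\infty(M)$, $0\le\eps\le1$ and $T>0$. The function
$$f=\int_0^Te^{\eps t}P_t\chi\,dt$$
is smooth and non-negative, and has compact support. It satisfies $\LL f\ge-F$ with $F=\eps f+\chi$. Testing with $f$ gives $\|\nabla_Vf\|^2\le\int fF$. By Proposition \ref{comparison} there is a compactly supported $g\in H^1(M)$ with
\begin{equation}\label{resolvent}
\|\nabla g\|^2+\|f-g\|^2\le C(n,\kappa)\Big(\eps\|f\|^2+\int f\chi+\|\chi\|^2\Big).
\end{equation}
We set $G(z,w)=\int_0^\infty p_t(z,w)\,dt$ and $G\phi=\int_0^\infty P_t\phi\,dt$.

\begin{proof}[Proof of Theorem \ref{recurrence}]
Suppose that Brownian motion is recurrent, and let $O\subseteq SM$ be open and non-empty. The function $h(z)=\PP_z(Z_t\notin O\text{ for all }t\ge1)$ is smooth, being in the range of $P_1$. It satisfies $P_th\ge h$, so it is a bounded subsolution. By Lemma \ref{cacc} and \S\ref{tools}(d), $\nabla_Vh=0$. Then $\langle\nabla h,v\rangle=\LL h\ge0$ for all $v$, so $h$ is a constant $c$.

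The event that $Z_t$ eventually avoids $O$ is shift invariant, and has probability $\lim_tP_th=c$ from every starting point. By L\'evy's zero-one law, $c\in\{0,1\}$. If $c=1$ then $P_11_O=0$, which contradicts the invariance of $\mu$. Hence $c=0$. We let $O$ run through a countable basis.

Suppose now that Brownian motion is transient and that (H1) holds. By \S\ref{tools}(d) and \eqref{resolvent} with $\eps=0$,
$$\int f\chi\le C_\chi\|\nabla g\|+\|\chi\|\,\|f-g\|\le C'_\chi\Big(1+\int f\chi\Big)^{1/2}.$$
Letting $T\to\infty$, we get $\int\chi\,G\chi<\infty$. This holds for every $\chi$, so $G\chi\in L^1_{\rm loc}$. Then $G\chi\le\sup\chi+P_1G\chi$ is finite everywhere. Thus $x_t$ almost surely spends a finite time in each ball. Having unit speed, it tends to infinity.
\end{proof}

For the rest of the section we assume (H2) and (H4), and constants may depend on $M$. Balls of a fixed radius have volumes bounded above and below, and $Z_t$ is transient because $\lambda_0>0$. Inserting $\lambda_0\|g\|^2\le\|\nabla g\|^2$ in \eqref{resolvent}, we find $\eps>0$ such that $\|f\|\le C\|\chi\|$ for all $T$ and $\chi$. Therefore
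\begin{equation}\label{decay}
\int_0^\infty e^{\eps t}\int_{Q(z,1)}\int_{Q(w,1)}p_t\,d\mu\,d\mu\,dt\le C\qquad\text{for all }z,w\in SM.
\end{equation}

By the previous proof and the symmetry $G(z,w)=G(-w,-z)$, the function $G$ is locally integrable in each variable. By \S\ref{semigroup}, on the set $\{d(z,w)>0\}$ it is a solution for $\LL$ in $z$ and for $\LL^*$ in $w$. Let $E=\overline Q(y,r)$, let $\tau$ be the hitting time of $E$, and define $G^E$ by
\begin{equation}\label{killed}
G(z,w)=G^E(z,w)+\EE_z\big[G(Z_\tau,w);\,\tau<\infty\big].
\end{equation}
By the strong Markov property, $G^E(z,\cdot)$ is the density of the occupation measure before $\tau$. For $z,w\notin E$ with $d(z,w)>0$, the criterion of \S\ref{semigroup} shows that $G^E$ is again a solution in each variable. In particular it is non-negative at all such points.

\begin{lemma}\label{green}
The following estimates hold.
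\begin{itemize}
\item[$(i)$] If $d(z,w),d(z',w)\ge1$, then $G(z,w)\le e^{C(1+d(z,z'))}G(z',w)$. The same is true in the second variable.
\item[$(ii)$] If $d(z,w)\ge1$, then $ce^{-Cd(z,w)}\le G(z,w)\le Ce^{-\eps d(z,w)}$.
\item[$(iii)$] Let $z$ and $w$ be at distance at least $4$ from each other and from $E$. If all the paths from $B(\pi z,1)$ to $B(\pi w,1)$ which avoid $\pi E$ have length at least $T$, then $G^E(z,w)\le Ce^{-\eps T}$.
\item[$(iv)$] Let $z,y,w\in SM$ be at mutual distances at least $4$, and let $u\ge0$ be a solution in $SM$. Then $G(z,y)G(y,w)\le CG(z,w)$ and $G(z,y)u(y)\le Cu(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Fix $r_0<1$ smaller than the injectivity radius. Join $\pi z$ to $\pi z'$ by a minimizing geodesic. If it meets $B(\pi w,r_0)$, go around this ball along its boundary, which is connected and has bounded intrinsic diameter. Then apply Proposition \ref{local} along the resulting path.

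$(iii)$ By Proposition \ref{local}, $G^E(z,w)$ is at most a constant times the integral of $G^E$ over $Q(z,1)\times Q(w,1)$. Since the speed is one, only times $t\ge T$ contribute to this integral, and we apply \eqref{decay}.

$(ii)$ For $d(z,w)\ge4$ the upper bound is proved like $(iii)$, with no set $E$ and with $T=d(z,w)-2$. It extends to $d(z,w)\ge1$ by $(i)$. The process started at $z$ spends at least one unit of time in $\{1\le d(z,\cdot)\le2\}$, a set of bounded measure. So $G(z,\cdot)\ge c$ somewhere in this set, and $(i)$ gives the lower bound.

$(iv)$ Take $E=\overline Q(y,2)$. By $(i)$, the strong Markov property and $(ii)$,
$$G(z,y)\le C\,G1_{Q(y,1)}(z)\le C\,\PP_z(\tau<\infty).$$
Let $h$ be $u$ or $G(\cdot,w)$. We have $h(z)\ge\EE_z[h(Z_\tau);\tau<\infty]$, by optional stopping or by \eqref{killed}. Moreover $h\ge ch(y)$ on $E$, by Proposition \ref{local}. The claim follows.
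\end{proof}

We now prove Ancona's inequality for $\LL$. The induction on shrinking balls is adapted from Gou\"ezel and Lalley \cite{GL}.

\begin{lemma}\label{ancona}
For every $\Lambda\ge0$ there is $C_\Lambda$ such that
$$G(z,w)\le C_\Lambda\, G(z,y)\,G(y,w)$$
whenever $d(z,y),d(y,w)\ge\Lambda+16$ and $\pi y$ is within distance $\Lambda$ of a minimizing geodesic from $\pi z$ to $\pi w$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}$(i)$ we may assume $\Lambda=0$. Parametrize the geodesic by arc length as $c:[-2^Ia,2^Jb]\to M$, with $c(0)=\pi y$, integers $I,J\ge0$, and $a,b\in[16,32)$. For $0\le i\le I$ and $0\le j\le J$ put
$$E_i^-=\overline Q\big(c(-2^ia),2^ia/4\big),\qquad E_j^+=\overline Q\big(c(2^jb),2^jb/4\big),$$
$$\Theta_{i,j}=\sup\Big\{\frac{G(z',w')}{G(z',y)G(y,w')}\ :\ z'\in E_i^-,\ w'\in E_j^+\Big\}.$$
We have $\Theta_{0,0}\le C$ by Lemma \ref{green}$(ii)$, and we must bound $\Theta_{I,J}$.

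Let $i\ge\max(j,1)$, $s=2^ia$, $z'\in E_i^-$, $w'\in E_j^+$ and $E=E^-_{i-1}$. The sets $E_i^-$, $E$, $E_j^+$ and the point $y$ are at mutual distances at least $4$. We use \eqref{killed} with pole $w'$, then the definition of $\Theta_{i-1,j}$, and then \eqref{killed} with pole $y$. This gives
$$G(z',w')\le G^E(z',w')+\Theta_{i-1,j}\,G(z',y)\,G(y,w').$$

Consider a path from $B(\pi z',1)$ to $B(\pi w',1)$ which avoids $\pi E=\overline B(c(-s/2),s/8)$. By adding segments of total length at most $s$, we obtain a path from $c(-s)$ to $c(2^jb)$ which still avoids $\pi E$. By \S\ref{tools}(e), the original path has length at least $T(s):=2^{(s/8-1)/\delta}-s$. Lemma \ref{green} gives $G^E(z',w')\le Ce^{-\eps T(s)}$ and $G(z',y)G(y,w')\ge C^{-1}e^{-Cs}$. Hence
$$\Theta_{i,j}\le\Theta_{i-1,j}+C\exp\big(Cs-\eps T(s)\big),\qquad s=2^ia .$$
If $j>i$, the same argument for $\LL^*$ gives this inequality with $\Theta_{i,j-1}$ and $s=2^jb$. We go from $(I,J)$ to $(0,0)$ by lowering the larger index at each step. Since $T(s)$ grows exponentially, the sum of the errors is bounded independently of $I,J,a,b$.
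\end{proof}

\begin{proof}[Proof of Theorem \ref{martin}]
Let $\mathcal H_1$ be the set of the non-negative solutions in $SM$ with $u(o)=1$, with the topology of locally uniform convergence. It is convex and metrizable, and it is compact by Proposition \ref{local} and the identity $u=P_1u$. Its extreme points are the normalized minimal solutions. The cone of the non-negative solutions is a lattice, the greatest lower bound of $u_1$ and $u_2$ being $\lim_{t\to\infty}P_t\min(u_1,u_2)$. By the theorems of Choquet and Choquet--Meyer \cite{Ph}, each $u\in\mathcal H_1$ is the barycentre of a unique probability measure on the extreme points.

Put $K(z,w)=G(z,w)/G(o,w)$. The Martin boundary is the compact set $\mathcal K\subseteq\mathcal H_1$ of the limits of $K(\cdot,w_k)$ with $w_k\to\infty$. It is the union of the non-empty sets $\mathcal K_\xi$, $\xi\in\partial M$, of the limits obtained with $\pi w_k\to\xi$.

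\emph{Step 1: every extreme point belongs to $\mathcal K$.} Let $u\in\mathcal H_1$, fix $0\le\chi\in C_c^\infty(M)$ not identically zero, and set $u_k=\min(u,kG\chi)$. Then $P_tu_k$ decreases to $0$ as $t\to\infty$. So $\phi_k=u_k-P_1u_k$ is non-negative and $G\phi_k=\int_0^1P_tu_k\,dt$. The function $G\chi$ is locally bounded away from zero and the speed is finite. Hence, on any given compact set, $\phi_k=0$ and $G\phi_k=u$ for large $k$. On that set $u=\int K(\cdot,w)\,d\nu_k(w)$, where $\nu_k=G(o,\cdot)\phi_k\,\mu$ are probability measures which escape to infinity. A weak limit of $\nu_k$ in the Martin compactification represents $u$ as the barycentre of a probability measure on $\mathcal K$. If $u$ is extreme, then $u\in\mathcal K$.

\emph{Step 2: estimates on $\mathcal K_\xi$.} Let $y_t$ be the velocity of a geodesic ray from $\pi o$ to $\xi$, and let $\pi w_k\to\xi$. Given $z$, for all large $t$ and then for all large $k$, the geodesics from $\pi z$ and from $\pi o$ to $\pi w_k$ pass within a distance $\Lambda(\delta)$ of $\pi y_t$. By Lemmas \ref{green}$(iv)$ and \ref{ancona}, every $K\in\mathcal K_\xi$ satisfies, for $t$ large depending on $z$,
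\begin{equation}\label{kernel}
C^{-1}K(z)\le\frac{G(z,y_t)}{G(o,y_t)}\le CK(z),\qquad G(o,y_t)K(y_t)\ge C^{-1}.
\end{equation}
In particular $K\le C^2K'$ for all $K,K'\in\mathcal K_\xi$.

Next, let $W$ be a neighbourhood of $\xi$ in $M\cup\partial M$. The geodesics from points close enough to $\xi$ to points outside $W$ pass within a bounded distance of $\pi o$. By Lemma \ref{ancona} with $y=o$, and Lemma \ref{green}$(ii)$,
\begin{equation}\label{vanish}
K'(z)\le C_WG(z,o)\longrightarrow0\quad\text{as }\pi z\to\xi,\qquad\text{for all }K'\in\mathcal K_{\xi'},\ \xi'\notin\overline W .
\end{equation}

\emph{Step 3: proof of $(i)$ and $(ii)$.} Let $K\in\mathcal K_\xi$, and let $\nu$ be its representing measure on the extreme points. By \eqref{kernel},
$$C^{-1}\le\int G(o,y_t)K'(y_t)\,d\nu(K')\qquad\text{for large }t.$$
The integrand is bounded, by Lemma \ref{green}$(iv)$. By Step 1 and \eqref{vanish}, it tends to $0$ unless $K'\in\mathcal K_\xi$. So $\mathcal K_\xi$ contains an extreme point $K_\xi$. Every element of $\mathcal K_\xi$ is at most $C^2K_\xi$, and hence equals $K_\xi$ by minimality.

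Thus the limit in $(i)$ exists, and a diagonal argument shows that it is continuous in $\xi$. The map is injective, because $K_\xi(y_t)\to\infty$ while $K_{\xi'}(y_t)\to0$ for $\xi'\ne\xi$. Since $\partial M$ is compact, $(i)$ follows. The extreme points of $\mathcal H_1$ are exactly the functions $K_\xi$, which gives $(ii)$.

\emph{Step 4: proof of $(iii)$.} Let $\nu_1$ represent the constant $1$. By the uniqueness in $(ii)$, the bounded solutions are the functions $u_\varphi=\int\varphi(\xi)K_\xi\,d\nu_1(\xi)$ with $\varphi$ bounded and Borel. By \eqref{vanish}, the probability measures $K_{\xi'}(z)\,d\nu_1(\xi')$ converge weakly to the Dirac mass at $\xi$ as $\pi z\to\xi$. So $u_\varphi$ has boundary values $\varphi$ when $\varphi$ is continuous. The bounded martingales $u_\varphi(Z_t)$ converge almost surely, simultaneously for $\varphi$ in a countable dense subset of $C(\partial M)$. Since $x_t\to\infty$, the path has a single limit point $x_\infty\in\partial M$. Finally $u_\varphi(z)=\EE_z\varphi(x_\infty)$ for continuous $\varphi$, and hence for all bounded Borel $\varphi$.
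\end{proof}

\section{Examples}

We end with two families of metrics on which $\LL$ and the Laplacian behave differently. In both, a Killing field gives a first integral of the geodesic flow which confines the trajectories.

\subsection{The Harnack constant under non-negative Ricci curvature}
We use a metric of the type introduced by Nabonnand and Wei (see \cite{W}). On $N=\R^9\times S^1$ let
$$g_N=dr^2+\phi(r)^2g_{S^8}+h(r)^2d\vartheta^2,\qquad\phi=r(1+r^2)^{-1/4},\quad h=(1+r^2)^{-1/2}.$$
Its Ricci tensor is diagonal. In the directions of $r$ and $\vartheta$ it equals
$$-\frac{8\phi''}\phi-\frac{h''}h=\frac{13}{(1+r^2)^2},\qquad-\frac{h''}h-\frac{8\phi'h'}{\phi h}=\frac{9+2r^2}{(1+r^2)^2}.$$
In the directions of $S^8$ it is non-negative, because $\phi''\le0$, $0<\phi'\le1$ and $h'\le0$. For $0<\lambda<1$ let $M_\lambda=\R\times N$, with metric $ds^2+\lambda^2g_N$, and let $x_0$ be a point where $s=r=0$. Each $M_\lambda$ is complete, has dimension $n=11$ and satisfies $\Ric\ge0$.

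\begin{theorem}\label{ex1}
There are non-negative solutions $u_\lambda$ in $Q(x_0,2)\subset SM_\lambda$ such that $\sup_{Q(x_0,1)}u_\lambda\ge2^{-5/2}$, while $\inf_{Q(x_0,1)}u_\lambda\to0$ as $\lambda\to0$.
\end{theorem}

\begin{proof}
The Killing fields $\partial_s$ and $\lambda^{-1}\partial_\vartheta$ are orthogonal, with lengths $1$ and $h$. Put $a=\langle v,\partial_s\rangle$ and $b=\langle v,\lambda^{-1}\partial_\vartheta\rangle$. Then $Xa=Xb=0$ and $Xs=a$. Since $a_+^3b^2$ is homogeneous of degree $5$ in $v$,
$$\Delta_V(a_+^3b^2)=6a_+b^2+2h^2a_+^3-70a_+^3b^2 .$$
So the $C^2$ function $w=e^{100s}a_+^3b^2$ satisfies $\LL w\ge e^{100s}a_+b^2(100a^3-70a^2+6)\ge0$.

Let $\tau$ be the exit time from the slab $\{|s|<2\}$. The function $(10s+a)^2-a^2/11$ is bounded on the slab and $\LL$ maps it to the constant $20/11$. Hence $\EE_z\tau\le C$, with $C$ independent of $\lambda$. By \S\ref{semigroup}, $u_\lambda(z)=\EE_zw(Z_\tau)$ is a solution in the slab, and $u_\lambda\ge w$. Taking $a=b=2^{-1/2}$ over $x_0$, we get the lower bound for the supremum.

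Let $\varrho=\lambda r$ be the distance from $\{r=0\}$, and let $\eta=\sqrt\lambda$. On the closed slab $w\le Ch^2$, and $h^2\le\lambda$ where $\varrho\ge\eta$. Therefore
$$u_\lambda(z)\le C\big(\lambda+\PP_z(\tau>1/\eta)+\PP_z(\mathcal A)\big)\le C\big(\eta+\PP_z(\mathcal A)\big),$$
where $\mathcal A$ is the event that $\varrho(x_t)\le\eta$ for some $t\le\min(\tau,1/\eta)$. On $\mathcal A$, the process spends a time at least $\eta$ in $E=\{|s|\le3,\ \varrho\le2\eta\}$ before the instant $2/\eta$. By the invariance of $\mu$,
$$\int_{Q(x_0,1)}\PP_z(\mathcal A)\,d\mu(z)\le2\eta^{-2}\mu(E).$$
The $g_N$-volume of $\{r\le R\}$ is comparable to $R^4$ for $R\ge1$. Thus $\mu(E)\le C\eta^4\mu(Q(x_0,1))$ for small $\lambda$, and the mean of $u_\lambda$ on $Q(x_0,1)$ is at most $C\eta$.
\end{proof}

We do not know whether the growth condition in Theorem \ref{liouville}$(i)$ can be removed when (H2) fails.

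\subsection{A transient manifold on which the kinetic motion is recurrent}
On $M=\R\times\mathbb T^2$ consider the complete metric
$$dr^2+A(r)\big(h(r)^2d\vartheta_1^2+h(r)^{-2}d\vartheta_2^2\big),\qquad A(r)=1+r^2,$$
where $h$ is smooth, positive and even. For every such $h$ the function $\arctan r$ is bounded and harmonic, so Brownian motion is transient.

\begin{theorem}\label{ex2}
For a suitable $h$, the kinetic Brownian motion on $M$ is recurrent.
\end{theorem}

\begin{proof}
For integers $j\ge2$ put $\eps_j=j^{-9}$, and let $h_2=1$, $h_{j+1}=j^3h_j$. On $[0,\infty)$ we let $h$ increase from $h_j$ to $h_{j+1}$ on $[j+\eps_j,j+2\eps_j]$, and be locally constant elsewhere. The function
$$b_j=h_{j+1}A(j+1)^{-1/2}\langle v,\partial_{\vartheta_2}\rangle$$
satisfies $Xb_j=0$. Let $v_2$ be the component of $v$ along the unit vector in the direction of $\partial_{\vartheta_2}$. On the layer $j\le|r|\le j+2\eps_j$ we have $b_j=\beta_j(r)v_2$ with $0<\beta_j\le j^3$. Moreover $\beta_j\ge j^3/2$ for $|r|\le j+\eps_j$, and $\beta_j\le1$ for $|r|=j+2\eps_j$.

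Take $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $\zeta_j$ decrease linearly from $1$ to $0$ on $[j,j+\eps_j]$ and vanish afterwards. Define
$$\eta_j=1-\big(1-\zeta_j(|r|)\big)\psi(b_j)$$
on the layer, $\eta_j=1$ for $|r|\le j$, and $\eta_j=0$ for $|r|\ge j+2\eps_j$. This is a non-negative Lipschitz function with compact support, smooth in $v$. We have $|X\eta_j|\le|\zeta_j'|\,1_{\{|v_2|\le4j^{-3}\}}$, and $|\Delta_V\eta_j|\le Cj^6$ on the layer. Hence
$$\int|\LL^*\eta_j|\,d\mu\le Cj^2\big(j^{-3}+j^6\eps_j\big)\le C/j .$$
If $f$ is a smooth subsolution in $SM$ with $0\le f\le1$, then $\LL(f^2)\ge2|\nabla_Vf|^2$. Therefore
$$2\int\eta_j|\nabla_Vf|^2\le\int f^2\LL^*\eta_j\le C/j,$$
and so $\nabla_Vf=0$. This was the only use of the recurrence of Brownian motion in the proof of Theorem \ref{recurrence}, and the rest of that argument applies unchanged.
\end{proof}

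\end{document}
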